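\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathfrak O}
\newcommand{\PP}{\mathfrak P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\pa}{par}

\begin{document}
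\title[Representation type of twisted group rings]{The representation type of the twisted group ring of a wildly ramified extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $L/k((t))$ be a finite Galois extension with group $G$ and valuation ring $\OO_L$. We determine the representation type of the twisted group ring $\OO_L*G$, whose lattices are the free $\OO_L$-modules of finite rank with a semilinear action of $G$. The type depends only on the order $n$ of the wild inertia group and its first ramification break $b$. It is finite if $n\leq 2$ or $(n,b)=(3,1)$, tame if $(n,b)=(3,2)$ or $(4,1)$, and wild in all other cases. In particular, a cyclic or biquadratic quartic extension in characteristic $2$ with first break $1$ gives a tame order, however large its second break. We apply the result to equivariant vector bundles on curves.
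\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $K=k((t))$, and let $L/K$ be a finite Galois extension with group $G$. We denote the valuation rings by $\OO_K$ and $\OO_L$, and the maximal ideal of $\OO_L$ by $\PP_L$. The twisted group ring
$$\Lambda=\OO_L*G=\bigoplus_{\sigma\in G}\OO_L\,\sigma$$
is an $\OO_K$-order in $\End_K(L)$. Its lattices of $\OO_L$-rank $r$ are classified by the set $H^1(G,\GL_r(\OO_L))$, so they measure the failure of Hilbert's Theorem 90 at the integral level. They are also the local models for equivariant vector bundles on a Galois cover of curves. The order $\Lambda$ is hereditary exactly when $L/K$ is tamely ramified \cite{AR}, and then every lattice is a direct sum of fractional ideals. This is the local fact behind the description of equivariant bundles by parabolic structures \cite{Biswas}. At a wildly ramified point one has to work with the semilinear action itself; see \cite{KP}.

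We ask here for which extensions the $\Lambda$-lattices can be classified. The usual way to make this question precise is to ask for the representation type of $\Lambda$. The type is \emph{finite} if there are only finitely many indecomposable lattices. It is \emph{tame} if there are infinitely many, but those of any given rank lie in finitely many one-parameter families. It is \emph{wild} if the classification of lattices contains that of pairs of matrices up to simultaneous conjugation. (These terms are unrelated to tame and wild ramification.) Theorem \ref{main} determines the type for every $L/K$.

The idea of the proof is as follows. Each $K$-endomorphism of $L$ has a leading term, which records the least amount by which it raises valuations, together with its effect on leading coefficients. The leading terms of elements of $\Lambda$ span a graded order $\gr\Lambda$, and lattices over $\Lambda$ depend on no more parameters than lattices over $\gr\Lambda$. In the borderline cases, the leading terms of a uniformizer and of a single element $\sigma-1$ already generate enough of $\gr\Lambda$ to bound the number of parameters. This explains why neither the higher ramification breaks nor the structure of $G$ enter the answer.

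We now describe earlier work. For ordinary group rings over discrete valuation rings, the corresponding problem has a long history, for which we refer to \cite{Jac,D1,D2}. For commutative curve singularities, the boundary between tame and wild was found by Drozd and Greuel \cite{DG2}. Hereditary orders containing a crossed product order were studied in \cite{BZ,CW}, and questions of finite type for crossed products in \cite{CT,TW}. We include a short proof of the finite type part of our theorem without claiming priority for it. To our knowledge, the boundary between tame and wild for twisted group rings has not been determined before.

Several of our techniques have antecedents. Describing an operator by its leading effect on a basis indexed by valuations is a basic device in the theory of scaffolds \cite{BCE}; compare also \cite{Bondarko}. Tameness was proved by degeneration in \cite{DG2} and \cite{Geiss}. Our treatment of quartic extensions is a noncommutative counterpart of the reduction to a matrix problem in \cite{DG2}. The remaining tame case is a twisted form of a curve with three mutually tangent branches, of the kind treated in \cite{D2}. There we show that every lattice over the graded order admits a grading, adapting an idea from the theory of orbit categories \cite{Keller,KMV}.

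Both hypotheses on $K$ are used. We do not treat fields of characteristic $0$, or residue fields which are not algebraically closed.

\subsection{Outline of the paper}
In \S\ref{sec-leading} we introduce leading terms and show that passing to them cannot decrease the number of parameters. The main theorem is stated and proved in \S\ref{sec-type}. In \S\ref{sec-app} we apply it to weakly ramified extensions and to vector bundles on curves.

\section{Leading terms and numbers of parameters}\label{sec-leading}

A \emph{lattice} over an $\OO_K$-order $\Delta$ is a left $\Delta$-module which is free of finite rank over $\OO_K$. Unless otherwise stated, ranks are taken over $\OO_K$. If $k'\supseteq k$ is algebraically closed, we put $\Delta_{k'}=\Delta\otimes_{k[[t]]}k'[[t]]$. A $\Delta_{k'}$-lattice is \emph{defined over} an algebraically closed intermediate field $k''$ if it is isomorphic to the scalar extension of a $\Delta_{k''}$-lattice. The endomorphism ring of an indecomposable $\Delta_{k''}$-lattice is local with residue field $k''$, so such a lattice remains indecomposable over $k'$. By the Krull--Schmidt theorem, a direct summand of a lattice defined over $k''$ is therefore again defined over $k''$.

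\begin{definition}
The \emph{number of parameters} $\pa(\Delta,r)$ is the least $d$ such that, for every algebraically closed $k'\supseteq k$, every $\Delta_{k'}$-lattice of rank at most $r$ is defined over a field of transcendence degree at most $d$ over $k$.
\end{definition}

If $\Omega\subseteq\Delta$ are orders in the same $K$-algebra, then the $\Delta$-lattices form a full subcategory of the $\Omega$-lattices, and
\begin{equation}\label{suborder}
\pa(\Delta,r)\leq\pa(\Omega,r).
\end{equation}

\begin{theorem}[Drozd--Greuel \cite{DG1}]\label{dichotomy}
An $\OO_K$-order in a separable $K$-algebra has finite, tame or wild representation type, and only one of these.
\end{theorem}

We use this through the usual count of parameters. If $\Delta$ has finite or tame type then $\pa(\Delta,r)\leq r$, since a lattice of rank $r$ has at most $r$ indecomposable summands. If $\Delta$ is wild then $\pa(\Delta,r)$ grows quadratically, since pairs of $m\times m$ matrices depend on $m^2+1$ parameters. Thus
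\begin{equation}\label{criterion}
\Delta\text{ is not wild}\iff \pa(\Delta,r)=O(r).
\end{equation}

Let $N=[L:K]$, let $v_L$ be the normalized valuation of $L$, and choose a uniformizer $\pi$ of $L$ with $t\equiv\pi^N\pmod{\PP_L^{N+1}}$. For $j=qN+i$ with $0\leq i<N$, put $\lambda_j=t^q\pi^i$. Consider the hereditary order
$$\Gamma=\{f\in\End_K(L): f(\PP_L^h)\subseteq\PP_L^h\text{ for all }h\in\bZ\},$$
which contains $\Lambda$. Define $x\in\Gamma$ by $x\lambda_j=\lambda_{j+1}$. Let $D$ be the algebra of functions $d:\bZ/N\bZ\to k$, embedded in $\Gamma$ by $d\lambda_j=d(j)\lambda_j$, and let $e_a$ ($a\in\bZ/N\bZ$) be its primitive idempotents. Then
$$\Gamma=\prod_{j\geq0}x^jD,\qquad x^N=t,\qquad dx=x\,\tau(d),$$
where $\tau(d)(a)=d(a+1)$. The radical of $\Gamma$ is $\mm=x\Gamma=\pi\Gamma$. Every $\Gamma$-lattice is a direct sum of the projective lattices $\Gamma e_a\cong\PP_L^a$, and so has the form
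\begin{equation}\label{Yform}
Y=\prod_{j\geq0}x^jV,\qquad V=\bigoplus_{a}V_a,\quad V_a=e_aV.
\end{equation}

The \emph{leading term} of a nonzero element of $\Gamma$, or of $Y$, is its nonzero component of least degree in $x$. For an order $\Delta\subseteq\Gamma$, we write $\gr\Delta$ for the closed $k$-span of the leading terms of its elements. This is again an order in $\End_K(L)$.

Choose $c\geq1$ with $\mm^c\subseteq\Delta$. If $M$ is a $\Delta$-lattice and $Y=\Gamma M\subseteq KM$, then $\mm^cY\subseteq M\subseteq Y$. For a fixed $\Gamma$-lattice $Y$, let $B(Y)$ be the variety of those $k$-subspaces of $Y/\mm^cY$ which generate it over $\Gamma$. It is open in a finite union of Grassmannians. Let $B(\Delta,Y)$ be the closed subvariety of $\Delta$-stable subspaces. The connected algebraic group $\cA=\Aut_\Gamma(Y/\mm^cY)$ acts on both varieties. Since $Y$ is projective, each element of $\cA$ lifts to an automorphism of $Y$. Hence the orbits in $B(\Delta,Y)$ correspond to the isomorphism classes of $\Delta$-lattices $M$ with $\Gamma M\cong Y$.

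\begin{lemma}\label{orbits}
The number $\pa(\Delta,r)$ is the maximum of $\dim Z-o(Z)$. Here $Y$ runs over the $\Gamma$-lattices of rank at most $r$, $Z$ runs over the irreducible $\cA$-stable locally closed subsets of $B(\Delta,Y)$, and $o(Z)$ is the largest dimension of an orbit in $Z$.
\end{lemma}

\begin{proof}
Let $d$ be this maximum. Each $Z$ contains a subvariety of dimension at most $d$ whose translates cover a dense open subset of $Z$. By noetherian induction, $B(\Delta,Y)=\cA\cdot S$ with $S$ constructible of dimension at most $d$. This equality persists over any algebraically closed $k'$, so $\pa(\Delta,r)\leq d$.

Conversely, the orbit of a geometric generic point of $Z$ contains a point whose closure $S$ over $k$ has dimension at most $\pa(\Delta,r)$. Then $\cA\cdot(S\cap Z)$ is dense in $Z$, whence $\dim Z\leq\pa(\Delta,r)+o(Z)$.
\end{proof}

\begin{proposition}\label{degenerate}
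For every order $\Delta\subseteq\Gamma$ we have $\pa(\Delta,r)\leq\pa(\gr\Delta,r)$.
\end{proposition}

\begin{proof}
For $s\in k^\times$, let $\rho_s$ act on the degree $j$ parts of $\Gamma$ and $Y$ by $s^j$. It preserves $B(Y)$ and normalizes $\cA$. Take $Z$ as in Lemma \ref{orbits}, and let $\widetilde Z$ be the closure in $B(Y)\times\mathbb A^1$ of
$$\{(\rho_sM,s):M\in Z,\ s\neq0\}.$$
Then $\widetilde Z$ is irreducible, $\cA$-stable and of dimension $\dim Z+1$. Its orbits have dimension at most $o(Z)$, since orbit dimension is lower semicontinuous.

For $M\in Z$, the limit of $\rho_sM$ in the Grassmannian as $s\to0$ is the span of the leading terms of $M$. This has the same image in $Y/\mm Y$ as $M$, so it lies in $B(Y)$. Hence the fibre $Z_0$ of $\widetilde Z$ over $0$ is nonempty, and each of its components is $\cA$-stable of dimension $\dim Z$.

If $f\in\Delta$ has leading term $f_j$ of degree $j$, then $s^{-j}\rho_s(f)$ stabilizes $\rho_sM$ and tends to $f_j$ modulo $\mm^c$. Therefore $Z_0\subseteq B(\gr\Delta,Y)$. Lemma \ref{orbits} now gives $\dim Z-o(Z)\leq\pa(\gr\Delta,r)$.
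\end{proof}

Suppose now that $G$ is a nontrivial $p$-group. Let $\theta\in D$ be the function $a\mapsto a\bmod p$. Let $D_i\subseteq D$ be the space of polynomials in $\theta$ of degree at most $i$; it is stable under $\tau$. Put
$$b=\min\{v_L(\sigma\pi-\pi)-1:1\neq\sigma\in G\}.$$

\begin{lemma}\label{leading}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] $\pi\equiv x\pmod{\mm^2}$. If $N=3$ then $\pi\equiv x\pmod{\mm^3}$.
\item[(ii)] $\Lambda\subseteq\OO_L+\mm^b$.
\item[(iii)] Let $\sigma$ attain the minimum defining $b$. For $0\leq i<p$, the leading term of $(\sigma-1)^i$ is $x^{ib}$ times a polynomial of degree exactly $i$ in $\theta$. Consequently $x^jD_i\subseteq\gr\Lambda$ whenever $j\geq ib$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $\pi-x$ kills $\lambda_0,\ldots,\lambda_{N-2}$ and sends $\lambda_{N-1}$ to $\pi^N-t$. This gives the first congruence. If $N=3$ then $v_L(dt/d\pi)=2(b+1)\geq4$ by Hilbert's formula for the different \cite[IV, \S1]{Serre}. So the expansion of $t$ in powers of $\pi$ has no term in $\pi^4$, and the second congruence follows.

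(ii) Let $1\neq\sigma\in G$ and write $\sigma\pi/\pi\equiv1+u\pi^l\pmod{\PP_L^{l+1}}$, where $u\in k^\times$ and $l\geq b$. For any $y\in L^\times$ we have $\sigma y/y\equiv1+v_L(y)u\pi^l\pmod{\PP_L^{l+1}}$. Thus $\sigma-1$ has leading term $ux^l\theta$, and in particular lies in $\mm^b$.

(iii) We have $(x^b\theta)^i=x^{ib}\,\theta(\theta+b)\cdots(\theta+(i-1)b)$, which is nonzero for $i<p$. The last assertion follows on multiplying by powers of $\pi$.
\end{proof}

We will also need a form of the rejection lemma of Drozd and Kirichenko \cite{DK}.

\begin{lemma}\label{reject}
Let $y$ be an element of the radical of an order $\Delta$ such that $y$ is invertible in $K\Delta$ and $y\Delta=\Delta y$. Suppose that $\Delta/y\Delta$ is self-injective. If a $\Delta$-lattice $M$ has no nonzero projective summand, then the socle of $\Delta/y\Delta$ annihilates $M/yM$.
\end{lemma}

\begin{proof}
If not, there is an indecomposable projective $\Delta$-module $P$ and an injection $P/yP\to M/yM$. Lift this to a map $P\to M$. The lift is injective, and $y$ acts injectively on its cokernel $C$, so $C$ is a lattice.

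Each $I=y^iP/y^{i+1}P$ is an injective $\Delta/y\Delta$-module. Hence
$$\Ext^1_\Delta(C,I)=\Ext^1_{\Delta/y\Delta}(C/yC,I)=0.$$
It follows that $\Ext^1_\Delta(C,y^iP)\to\Ext^1_\Delta(C,P)$ is surjective for every $i$. Since $y^iP\subseteq tP$ for large $i$, Nakayama's lemma gives $\Ext^1_\Delta(C,P)=0$. So $P$ is a summand of $M$, a contradiction.
\end{proof}

\section{The representation type}\label{sec-type}

\subsection{Statement of the main result}
We return to an arbitrary Galois group $G$. Let $G_i$ be its ramification groups in the lower numbering. Thus $G_1$ is the normal Sylow $p$-subgroup of $G$. Put $n=|G_1|$. When $n>1$, let $b$ be the largest integer with $G_b=G_1$.

\begin{theorem}\label{main}
The order $\Lambda=\OO_L*G$ has
\begin{enumerate}
\item[(i)] finite representation type if $n\leq2$, or if $n=3$ and $b=1$;
\item[(ii)] tame representation type if $n=3$ and $b=2$, or if $n=4$ and $b=1$;
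\item[(iii)] wild representation type in all other cases.
\end{enumerate}
\end{theorem}

\begin{example}[Extensions of degree $p$]
Let $L=K(y)$, where $y^p-y$ is an element of $K$ with a pole of order $b$ prime to $p$. For $p=2$ the type is always finite, and for $p\geq5$ it is always wild. For $p=3$ it is finite, tame or wild according as $b=1$, $b=2$ or $b\geq4$.
\end{example}

\begin{remark}
When $n=4$, the theorem makes no distinction between the cyclic group and the Klein four group, and places no condition on the second ramification break. So there are tame orders $\Lambda$ for which the different of $L/K$ is arbitrarily large.
\end{remark}

\subsection{Proofs}
The argument has four steps. We first reduce to the case $G=G_1$, and settle the cases of finite type with Lemma \ref{reject}. Next we obtain lower bounds for the number of parameters from the overorder $\OO_L+\mm^b$. It then remains to show that the orders in (ii) are not wild. By \eqref{suborder}, \eqref{criterion} and Proposition \ref{degenerate}, it suffices to find an order $\Omega\subseteq\gr\Lambda$ with $\pa(\Omega,r)=O(r)$. The last two steps do this for $n=4$ and for $n=3$.

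\begin{lemma}\label{sylow}
The orders $\Lambda$ and $\Lambda_1=\OO_L*G_1$ have the same representation type.
\end{lemma}

\begin{proof}
Every $\Lambda_1$-lattice is a summand of the restriction of its induced $\Lambda$-lattice. Since $[G:G_1]$ is invertible in $k$, every $\Lambda$-lattice $M$ is a summand of $\Lambda\otimes_{\Lambda_1}M$. So one order has finite type if and only if the other does.

Induction and restriction commute with extension of $k$ and change ranks by bounded factors. Since fields of definition pass to summands, $\pa(\Lambda,r)=O(r)$ if and only if $\pa(\Lambda_1,r)=O(r)$. Now apply \eqref{criterion}.
\end{proof}

If $n=1$ then $\Lambda_1=\OO_L$ has finite type. From now on we replace $K$ by $L^{G_1}$, and assume that $G=G_1$ and $N=n>1$.

\begin{proposition}\label{finite}
If $n=2$, or if $n=3$ and $b=1$, then $\Lambda$ has finite type.
\end{proposition}

\begin{proof}
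Let $n=2$. Then $D_1=D$, so Lemma \ref{leading} and completeness give $\Lambda=\OO_L+\mm^b$. Put $\Delta_i=\OO_L+\mm^i$. For $i\geq1$, the ring $\Delta_i/\pi\Delta_i$ is isomorphic to $k[z]/(z^2)$, and its socle is the image of $\mm^i$. By Lemma \ref{reject}, an indecomposable $\Delta_i$-lattice $M\not\cong\Delta_i$ satisfies $\mm^iM\subseteq\pi M$, and so is a $\Delta_{i-1}$-lattice. Since $\Delta_0=\Gamma$, the indecomposable $\Lambda$-lattices are $\Delta_1,\ldots,\Delta_b$, $\OO_L$ and $\PP_L$.

Let $n=3$ and $b=1$. The ring $\Lambda/\pi\Lambda=k[G]$ is self-injective, with socle spanned by $(\sigma-1)^2$. An indecomposable nonprojective lattice $M$ is therefore stable under $\pi^{-1}(\sigma-1)^2$. By Lemma \ref{leading}(iii), this element and $\Lambda$ generate an order containing $\mm$. So $M\supseteq\mm Y$, where $Y=\Gamma M$. Hence $M$ is determined by the subspace
$$M/\mm Y\subseteq V_0\oplus V_1\oplus V_2.$$
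The three projections make this a representation of a quiver of Dynkin type $\mathrm D_4$. It is indecomposable because $M$ is, so there are only finitely many possibilities.
\end{proof}

\begin{proposition}\label{lower}
In the cases of Theorem \ref{main}(ii), the order $\Lambda$ does not have finite type. In the cases of Theorem \ref{main}(iii), it is wild.
\end{proposition}

\begin{proof}
Let $1\leq c\leq b$, with $c\leq2$ or $c=n=3$. By Lemma \ref{leading},
$$\Lambda\subseteq\OO_L+\mm^c=k[[x]]+\mm^c.$$
Take $Y$ as in \eqref{Yform} with $\dim V_a=m$ for all $a$. To a flag $W_0\subseteq\cdots\subseteq W_{c-1}\subseteq V$ we attach the $\Lambda$-lattice
$$M_W=W_0+xW_1+\cdots+x^{c-1}W_{c-1}+\mm^cY.$$
If $\dim W_0\geq m$, then $\Gamma M_W=Y$ for all flags in a dense open set. An isomorphism $M_W\to M_{W'}$ between two such lattices extends to an automorphism of $Y$. Its degree $0$ part belongs to $\prod_a\GL(V_a)$ and carries $W$ to $W'$. As scalars act trivially on flags, each isomorphism class meets our family in dimension at most $nm^2-1$.

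We make the following choices, where $s\geq1$ is arbitrary. The fourth column lists the dimensions of $W_0,W_1/W_0,\ldots,V/W_{c-1}$, and $f$ is the dimension of the flag variety.
$$\begin{array}{l|c|c|c|c|c}
\text{case}&c&m&\text{dimensions}&f&f-nm^2+1\\ \hline
n=3,\ b=2&2&1&1,1,1&3&1\\
n=4,\ b=1&1&1&2,2&4&1\\
n=3,\ b\geq3&3&3s&3s,2s,2s,2s&30s^2&3s^2+1\\
n=4,\ b\geq2&2&s&s,s,2s&5s^2&s^2+1\\
n\geq5&1&s&2s,(n-2)s&2(n-2)s^2&(n-4)s^2+1
\end{array}$$
By Lemma \ref{orbits}, the last column is a lower bound for the number of parameters in rank $n^2m$. The first two rows exclude finite type. The other three give wildness, by \eqref{criterion}.
\end{proof}

\subsubsection{The case $n=4$, $b=1$}
We first recall a matrix problem. A \emph{semichain} is a finite partially ordered set in which each element is incomparable with at most one other. A \emph{bunch of semichains} consists of finitely many pairs $(R_\eta,E_\eta)$ of disjoint semichains, together with an involution of their union. The involution must fix every element which is incomparable with another element of its own semichain.

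A representation consists of one matrix for each $\eta$, with horizontal stripes indexed by $R_\eta$ and vertical stripes indexed by $E_\eta$. Stripes paired by the involution have the same size. Two representations are isomorphic if they are related by changes of basis within stripes, made simultaneously in paired stripes, and by additions of rows or columns between comparable stripes in the direction given by the order.

This problem is of finite or tame type in every characteristic \cite{Bondarenko} (see also \cite{CB}). More precisely, over an algebraically closed field, each indecomposable representation has a normal form involving at most one scalar parameter over the prime field.

\begin{proposition}\label{quartic}
If $n=4$ and $b=1$, then $\pa(\Lambda,r)=O(r)$.
\end{proposition}

\begin{proof}
Here $D_1$ is the subalgebra of $D$ spanned by the idempotents $f_\varepsilon=e_\varepsilon+e_{\varepsilon+2}$ for $\varepsilon\in\bZ/2\bZ$. Put
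$$\Theta=\prod_{j\geq0}x^jD_1,\qquad\Delta_i=\Theta+\mm^i\quad(i\geq0).$$
Choose $c\geq2$ with $\mm^c\subseteq\Lambda$. Let $J=x\Delta_{c-1}$, which is the radical of $\Delta_c$, and let $\Omega=k+J$. Then $\Omega\subseteq\gr\Lambda$ by Lemma \ref{leading}(iii). We bound $\pa(\Omega,r)$. All the constructions below are defined over $k$, and apply equally after extension of $k$.

For $i\geq1$ we have
$$\Delta_i/x\Delta_i=D_1\oplus(x^iD/x^iD_1).$$
The second summand is an ideal of square zero, free of rank one over $D_1$ on each side. So this ring is self-injective, and its socle is the image of $\mm^i$. By Lemma \ref{reject}, a $\Delta_i$-lattice without projective summands is a $\Delta_{i-1}$-lattice. Hence every $\Delta_c$-lattice is a direct sum of copies of the lattices
$$X_{i,\varepsilon}=\Delta_if_\varepsilon\quad(1\leq i\leq c,\ \varepsilon\in\bZ/2\bZ),\qquad\Gamma e_a\quad(a\in\bZ/4\bZ).$$

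For a $\Delta_c$-lattice $X$, write $X/JX=T_0\oplus T_1$, where $T_\eta=f_\eta(X/JX)$. For the indecomposable lattices, this quotient has the following basis.
\begin{itemize}
\item For $X_{c,\varepsilon}$: the class $u_{c,\varepsilon}\in T_\varepsilon$ of $f_\varepsilon$.
\item For $X_{i,\varepsilon}$ with $i<c$: the class $u_{i,\varepsilon}\in T_\varepsilon$ of $f_\varepsilon$, and the class $w_{i,\varepsilon+i}\in T_{\varepsilon+i}$ of $x^ie_a$, where $a\equiv\varepsilon\pmod2$. The two choices of $a$ give the same class, since $p=2$.
\item For $\Gamma e_a$: the class $g_a\in T_{a\bmod2}$ of $e_a$.
\end{itemize}
In the last two cases $JX=xX$. We order the symbols belonging to $T_\eta$ as the semichain
$$E_\eta:\qquad u_{c,\eta}>\cdots>u_{1,\eta}>\{g_\eta,g_{\eta+2}\}>w_{1,\eta}>\cdots>w_{c-1,\eta}.$$

Whenever $\alpha>\beta$ in $E_\eta$, there is a homomorphism between the corresponding indecomposable lattices which, modulo $J$, sends $\alpha$ to $\beta$ and kills the other basis vector of the source, if there is one. Indeed, we may take the following maps.
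\begin{itemize}
\item For $u_{i,\eta}>u_{i',\eta}$, take the inclusion $X_{i,\eta}\subseteq X_{i',\eta}$. It sends $x^ie_a$ into $xX_{i',\eta}$, because $i>i'$.
\item For $\alpha=u_{i,\eta}$ and $\beta=g_a$ or $w_{i',\eta}$, take right multiplication by the above representative of $\beta$. This representative lies in a $\Gamma$-submodule of the target. So the map is well defined, and it sends $\mm^if_\eta$ into $x$ times the target.
\item For $g_a>w_{i,\eta}$, take right multiplication by $x^ie_{a-i}$.
\item For $w_{i,\eta}>w_{i',\eta}$, take right multiplication by $x^{i'-i}$.
\end{itemize}

Now let $M$ be an $\Omega$-lattice of rank $r$, and put $X=\Delta_cM$ and $Q=X/M$. Since $JX=JM\subseteq M$, the lattice $M$ is the preimage in $X$ of the kernel of a linear map
$$(q_0,q_1):T_0\oplus T_1\longrightarrow Q.$$
Decompose $X$ into indecomposables. Then $q_\eta$ is a matrix whose vertical stripes are indexed by $E_\eta$. The isomorphism class of $M$ is unchanged by automorphisms of $Q$ and of $X$. These allow us to do the following:
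\begin{enumerate}
\item[(a)] make the same row operations in $q_0$ and $q_1$;
\item[(b)] change basis in any vertical stripe, making the same change in the stripes $u_{i,\varepsilon}$ and $w_{i,\varepsilon+i}$ for $i<c$;
\item[(c)] add a multiple of a column in stripe $\beta$ to a column in stripe $\alpha$ whenever $\alpha>\beta$, leaving all other columns alone.
\end{enumerate}
These are the admissible transformations for the bunch of semichains $(\{*_\eta\},E_\eta)$, $\eta=0,1$, whose involution exchanges $*_0$ with $*_1$ and $u_{i,\varepsilon}$ with $w_{i,\varepsilon+i}$.

The representation $(q_0,q_1)$ has at most $\dim Q+\dim X/JX\leq2r$ indecomposable summands, each involving at most one parameter. Hence $\pa(\Omega,r)\leq2r$. The result follows from \eqref{suborder} and Proposition \ref{degenerate}.
\end{proof}

\subsubsection{The case $n=3$, $b=2$}
Now $D_i=D$ for $i\geq2$. Consider the graded ring
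$$A=\bigoplus_{j\geq0}x^jD_{\lfloor j/2\rfloor}.$$
By Lemma \ref{leading}(iii), its completion $\widehat A$ is an order contained in $\gr\Lambda$. A \emph{graded lattice} is a finitely generated graded $A$-module without $t$-torsion. We write $X(i)$ for the shift defined by $X(i)_j=X_{i+j}$, and $\widehat X$ for the completion of $X$. Homomorphisms and extensions of graded lattices are taken in degree $0$.

\begin{lemma}\label{tubular}
The graded lattices form a Frobenius category. In its stable category $\cC$ we have $X(6)\cong X[2]$ for all $X$. There is a triangle equivalence $\cC\simeq D^b(\coh\mathbb X)$, compatible with extension of $k$, where $\mathbb X$ is a weighted projective line of type $(2,2,2,2)$.
\end{lemma}

\begin{proof}
Let $y$ be a central variable of degree $1$, put $z=\theta y^2$, and let
$$R=\bigoplus_{j\geq0}y^jD_{\lfloor j/2\rfloor}=k[y,z]/(z^3-zy^4)\subseteq D[y].$$
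A graded $A$-module $X$ becomes a graded $R$-module under
$$(y^id)\cdot\xi=x^i\tau^{-j}(d)\,\xi\qquad(\xi\in X_j).$$
This construction, a twist in the sense of \cite{Zhang}, is an isomorphism of the categories of graded modules. It identifies graded lattices with graded maximal Cohen--Macaulay $R$-modules. It commutes with the shift $(3)$, since $\tau^3=1$. As $R$ is a hypersurface of degree $6$, the first two assertions follow from the theory of matrix factorizations.

We now use the main theorems of \cite{BIY}, in the following special case. Let $R$ be a reduced, positively graded Gorenstein ring of dimension one with $R_0=k$, with $a$-invariant $a\geq0$, and with a non-zero-divisor of degree $1$. Then $\bigoplus_{i=1}^{a+1}R(i)_{\geq0}$ is a tilting object in the stable category of graded maximal Cohen--Macaulay modules, and its stable and ordinary graded endomorphism algebras coincide.

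Our ring has $a=6-1-2=3$, and $R(4)_{\geq0}=D[y]$ is the sum of three modules, one for each branch $z=\nu y^2$ with $\nu\in\mathbb F_3$. The endomorphism algebra $E$ of the tilting object is thus given by the quiver with vertices $1,2,3$ and $s_\nu$ $(\nu\in\mathbb F_3)$, arrows
$$y:1\to2,\qquad y:2\to3,\qquad z:1\to3,\qquad h_\nu:3\to s_\nu,$$
and relations $h_\nu(z-\nu y^2)=0$. So $\cC\simeq D^b(\operatorname{mod}E)$.

Let $\mathbb X$ have weight $2$ at the four points of $\mathbb P^1(\mathbb F_3)$. In the notation of \cite{GL}, let $S_\nu$ be the simple cokernel of $\cO(\vec x_\nu)\to\cO(\vec c)$. The sheaf
$$\cO\oplus\cO(\vec x_\infty)\oplus\cO(\vec c)\oplus S_0\oplus S_1\oplus S_2$$
has no self-extensions, by Serre duality. It generates $D^b(\coh\mathbb X)$, since it generates every summand of the canonical tilting bundle. Its endomorphism algebra is $E$. This gives the equivalence. Both tilting objects are defined over $k$, so it is compatible with extension of $k$.
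\end{proof}

\begin{lemma}\label{gradable}
Every $\widehat A$-lattice is the completion of a graded lattice.
\end{lemma}

\begin{proof}
We first introduce two families of subcategories of $\cC$. Transport the standard $t$-structure $(\cC^{\leq0},\cC^{\geq0})$ from $D^b(\coh\mathbb X)$. Since $\coh\mathbb X$ is hereditary, each indecomposable object is a shift of a sheaf. Let
$$\cU=\{X\in\cC:X(i)\in\cC^{\leq0}\text{ for all }i\geq0\},$$
and let $\cV$ consist of the direct sums of indecomposable objects not in $\cU$. If $X\in\cV$ is indecomposable, then $X(i)\in\cC^{\geq1}$ for some $i\geq0$. As $\Ext^l$ vanishes in $\coh\mathbb X$ for $l\geq2$, it follows that
\begin{equation}\label{vanish}
\Hom_{\cC}(\cU,\cV)=0,\qquad\Hom_{\cC}(\cV,\cU[1])=0.
\end{equation}
In particular, $\cV$ is the right orthogonal of $\cU$, and both are closed under extensions. The categories $\cU(m)$ decrease with $m$, and the $\cV(m)$ increase. Since $X(6)\cong X[2]$, every object lies in $\cU(-m)\cap\cV(m)$ for large $m$.

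Let $M$ be an $\widehat A$-lattice. Call a decreasing filtration $(M^j)$ of $M$ \emph{good} if $A_iM^j\subseteq M^{i+j}$ and if there are an $\OO_K$-basis $(\xi_\nu)$ of $M$ and integers $d_\nu$ such that $M^j$ is spanned over $\OO_K$ by the $t^q\xi_\nu$ with $q\geq0$ and $3q+d_\nu\geq j$. Its associated graded module $\gr M$ is then a graded lattice. For example, $M^j=M\cap\mm^j\Gamma M$ is good.

We will use the following lifting property. If $Z$ is a graded lattice with $\Ext^1(\gr M,Z(i))=0$ for all $i>0$, then every map $\gr M\to Z$ lifts to a filtered map $M\to\widehat Z$. To see this, lift a graded free resolution of $\gr M$ to a filtered free resolution of $M$, and apply $\Hom(-,\widehat Z)$. The resulting complex is complete for its filtration, and $H^1$ of its associated graded complex vanishes in positive degrees. So a degree $0$ cocycle lifts by successive approximation.

Choose a good filtration and put $X=\gr M$. After shifting the filtration, we may assume that
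\begin{equation}\label{window}
X\in\cU\cap\cV(m+1)
\end{equation}
for some $m\geq0$. We argue by induction on $m$.

If $m=0$, then $X\in\cV(1)$ and $X(i)\in\cU(1)$ for $i>0$. So $\Ext^1(X,X(i))=0$ by \eqref{vanish}. The identity of $X$ lifts to a map $M\to\widehat X$, which is an isomorphism by completeness.

If $m>0$, write $X=Z\oplus X'$ with $Z\in\cU(m)$ and $X'\in\cV(m)$. For $i>0$ we have $Z(i)\in\cU(m+1)$, so $\Ext^1(X,Z(i))=0$ by \eqref{vanish}. Lifting the projection $X\to Z$, we get a strict exact sequence of filtered lattices
$$0\to M'\to M\to\widehat Z\to0,\qquad\gr M'=X'.$$
Choose a graded presentation $0\to Z'\to P\to Z\to0$ with $P$ free. Lift $\widehat P\to\widehat Z$ to a filtered map $\widehat P\to M$ whose associated graded map is $P\to Z\subseteq X$. It restricts to a map $h:\widehat{Z'}\to M'$ with $\gr h=0$. Thus $h$ raises the filtration by at least $1$. Moreover, $M$ is the cokernel of
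$$\widehat{Z'}\longrightarrow\widehat P\oplus M',\qquad\xi\longmapsto(\xi,-h(\xi)).$$
This map is still filtered if we replace $Z'$ and $P$ by $Z'(-1)$ and $P(-1)$. Its associated graded map is then injective, and the cokernel $X''$ is an extension of $Z(-1)$ by $X'$. The quotient filtration is therefore a new good filtration on $M$, with associated graded module $X''$.

Both $Z(-1)$ and $X'$ lie in $\cU\cap\cV(m)$, and hence so does $X''$. This is \eqref{window} with $m-1$ in place of $m$.
\end{proof}

\begin{proposition}\label{cubic}
If $n=3$ and $b=2$, then $\pa(\Lambda,r)\leq r$.
\end{proposition}

\begin{proof}
Work over an algebraically closed field $k'\supseteq k$. By \cite{LM}, on a weighted projective line of type $(2,2,2,2)$, every indecomposable object of the derived category is obtained from an indecomposable torsion sheaf by shifts and tubular mutations. These autoequivalences are defined over $k$. An indecomposable torsion sheaf is supported at one point, and is defined over a field of transcendence degree at most $1$ over $k$.

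By Lemma \ref{tubular}, the same bound holds for each indecomposable nonprojective graded lattice. The projective ones are defined over $k$. Lemma \ref{gradable} now gives $\pa(\widehat A,r)\leq r$, and we conclude by \eqref{suborder} and Proposition \ref{degenerate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{sylow} we may assume that $G=G_1\neq1$. Part (i) is Proposition \ref{finite}, and part (iii) is contained in Proposition \ref{lower}. In the cases of part (ii), the order $\Lambda$ is not of finite type by Proposition \ref{lower}. It is not wild by \eqref{criterion} and Propositions \ref{quartic} and \ref{cubic}. So it is tame by Theorem \ref{dichotomy}.
\end{proof}

\section{Applications}\label{sec-app}

\subsection{Weakly ramified extensions}
Recall that $L/K$ is weakly ramified if $G_2=1$. In this case $b=1$ whenever $G_1\neq1$, so Theorem \ref{main} takes the following form.

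\begin{corollary}\label{weak}
If $L/K$ is weakly ramified, then $\OO_L*G$ has finite, tame or wild type according as $|G_1|\leq3$, $|G_1|=4$ or $|G_1|\geq5$.
\end{corollary}

\subsection{Equivariant vector bundles}
Let a finite group $H$ act faithfully on a smooth connected projective curve $C$ over $k$. Let $\xi\in C$ be a closed point with stabilizer $G$, and let $n$ and $b$ be the invariants of the action of $G$ on $\widehat\cO_{C,\xi}$. The \emph{local type} at $\xi$ of an $H$-equivariant vector bundle is the isomorphism class of its completed stalk as a lattice over $\widehat\cO_{C,\xi}*G$.

\begin{corollary}\label{bundles}
The equivariant bundles of each rank have only finitely many local types at $\xi$ if and only if $n\leq2$ or $(n,b)=(3,1)$. The number of parameters for the local types of rank at most $r$ is $O(r)$ if $(n,b)=(3,2)$ or $(4,1)$. It grows quadratically with $r$ in all remaining cases.
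\end{corollary}

\begin{proof}
Let $L$ be the fraction field of $\widehat\cO_{C,\xi}$. By Hilbert's Theorem 90, any lattice of $\OO_L$-rank $r$ embeds equivariantly in $L^r$. Modifying the trivial equivariant bundle of rank $r$ along the orbit of $\xi$, by this lattice and its translates, produces an equivariant bundle with the given local type. So every lattice occurs. The assertions now follow from Theorem \ref{main}, together with the families constructed in Proposition \ref{lower}.
\end{proof}

In particular, when $p\geq5$, the classification of local types is a wild problem at every wildly ramified point. If $C$ is ordinary, then every action on it is weakly ramified \cite{Nakajima}, and Corollary \ref{weak} shows that the answer at $\xi$ depends only on the $p$-part of the order of the stabilizer.

\end{document}
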